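\documentclass[11pt]{amsart}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}

\def \CPb {\overline{\mathbf{CP}}^{\,2}}
\def \CP {\mathbf{CP}^2}
\def \RP {\mathbf{RP}^4}
\def \RPP {\mathbf{RP}^2}
\def \sCP {{*\mathbf{CP}^2}}
\def \sRP {{*\mathbf{RP}^4}}
\def \Z {\mathbf{Z}}
\def \R {\mathbf{R}}
\def \C {\mathbf{C}}
\def \KS {\mathrm{KS}}
\def \Pin {\mathrm{Pin}^-}

\begin{document}

\title{A fake smooth $\CP\#\RP$ from the trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruberman and Stern that $\sCP\#\sRP$
has a smoothing with standard universal cover. The smooth model is the trace of
$+5$ surgery on the trefoil, with its lens space boundary glued to itself by a
free involution.
\end{abstract}

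\maketitle

\section{Introduction}

Problem 4.82 of Kirby's list~\cite{kirby}, due to Teichner, asks whether
$\sCP\#\sRP$ can be smoothed. Here $\sCP$ and $\sRP$ are the manifolds,
constructed by Freedman~\cite{freedman} and Ruberman~\cite{ruberman}, that are
homotopy equivalent to $\CP$ and $\RP$ and have non-zero Kirby--Siebenmann
invariant $\KS\in\Z_2$. The question comes from the work of Hambleton, Kreck and
Teichner, who listed the closed non-orientable topological $4$-manifolds with
$\pi_1=\Z_2$. By \cite[Theorem 3]{hkt} (see also \cite[\S 12.7]{hillman}), any
such manifold with Euler characteristic $2$ and non-spin universal cover is
homeomorphic to one of
\begin{equation}\label{list}
\CP\#\RP,\qquad \sCP\#\RP,\qquad \CP\#\sRP,\qquad \sCP\#\sRP .
\end{equation}
The middle two have $\KS\neq0$ and cannot be smoothed. The last has $\KS=0$, and
Ruberman and Stern~\cite{rs} answered the question as follows.

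\begin{theo}\label{smooth}
There is a smooth manifold homeomorphic to $\sCP\#\sRP$ whose universal cover is
diffeomorphic to $\CP\#\CPb$.
\end{theo}

This was the only case in which \cite{hkt} left smoothability undecided, so it
has the following consequence, also drawn in~\cite{rs}.

\begin{coro}
The Kirby--Siebenmann invariant is the only obstruction to smoothing a closed
non-orientable $4$-manifold with fundamental group $\Z_2$.
\end{coro}

The proof in~\cite{rs}, which is recounted in~\cite{kpr} and is the only one we
know of, glues the boundary of a knot trace to itself by a free involution. That
boundary is required to be a homology sphere of Rohlin invariant one, and
examples are hard to come by. The two given are $\Sigma(5,9,13)$, verified by
Kirby calculus, and $\Sigma(3,13,23)$, found by computer. The resulting manifold
is then recognized by computing Arf invariants in topological models of $\sCP$
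and $\sRP$.

In this note we show that the homology sphere is unnecessary. We apply the same
gluing to a lens space surgery on the trefoil, where the involution is a change
of signs in the coordinates. A coordinate disc then closes up to a projective
plane that could not exist in $\CP\#\RP$, and the theorem follows by
elimination. No Rohlin invariant is computed, and no model of $\sCP$ or $\sRP$ is
used. Like~\cite{rs}, we rely on~\cite{hkt} to name the homeomorphism type, but
we need only the list~\eqref{list}.

\section{Construction of the manifold}

Call a closed surface in a topological $4$-manifold \emph{co-oriented} if it is
given an oriented normal vector bundle. The Thom class of this bundle determines
a \emph{dual} class in integral cohomology, even when neither the surface nor the
$4$-manifold is orientable. Put $M=\CP\#\RP$. Then $H^2(M;\Z)=\Z\oplus\Z_2$ is
generated by the hyperplane class $x$ of $\CP$ and the class $r$ of order two
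from $\RP$. The mod $2$ intersection form is given by $x^2=r^2=1$ and $xr=0$.

\begin{lemma}\label{plane}
No co-oriented $\RPP$ in the topological manifold $M$ is dual to $3x+r$.
\end{lemma}

This is a non-orientable analogue of the theorem of Kervaire and
Milnor~\cite{km} that $3x$ is not dual to a smooth sphere in $\CP$. We prove it
in Section~\ref{proof}.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $B^4$ be the unit ball in $\C^2$, with coordinates $(z,w)$. The torus
$T=\{|z|=|w|\}$ divides $S^3$ into the solid tori
$$
V_2=\{|z|\le|w|\},\qquad V_3=\{|w|\le|z|\},
$$
whose cores $C_2$ and $C_3$ bound the discs $D_2=\{z=0\}$ and $D_3=\{w=0\}$ in
$B^4$. Identify $T$ with $\R^2/\Z^2$ by the arguments of $z$ and $w$, and let
$K\subset T$ be the right-handed trefoil $\{(2\theta,3\theta)\}$. The indices are
chosen so that $K$ has linking number $i$ with $C_i$. Attach a $2$-handle to
$B^4$ along $K$ with framing $5$, and call the result $Y$.

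The framing that $T$ induces on $K$ is $6$. A surgery whose framing differs from
this by one amounts to cutting along $T$ and regluing by a Dehn twist about
$K$~\cite{lickorish}. Taking the linear representative of the twist, we have
$$
\partial Y=V_2\cup_A V_3,\qquad A(s,t)=(s,t)\pm(3s-2t)(2,3),
$$
where $A$ maps $\partial V_2$ to $\partial V_3$ and the sign will not matter.
(This is one of Moser's lens space surgeries~\cite{moser}.) As $A$ is linear, the
group $\R^2/\Z^2$ acts on $\partial Y$: an element $g$ rotates the coordinates
by $g$ on $V_2$ and by $A(g)$ on $V_3$. Since $A(\frac12,\frac12)=(\frac12,0)$,
the element $(\frac12,\frac12)$ acts as the involution
$$
\tau(z,w)=\begin{cases}(-z,-w)&\text{on }V_2,\\ (-z,w)&\text{on }V_3.\end{cases}
$$
It is free, because $w\neq0$ on $V_2$ and $z\neq0$ on $V_3$. The torus action
gives an isotopy from $\tau$ to the identity that preserves $C_2$ and $C_3$. Our
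manifold is the smooth closed $4$-manifold
$$
X=Y/(y\sim\tau(y),\ y\in\partial Y).
$$

We find its universal cover as in \cite{rs} and~\cite{fs}. The manifold $X$ is
the quotient of $Y\cup_\tau\overline Y$ by the free, orientation reversing
involution that exchanges the halves. Since $\tau$ is isotopic to the identity,
this cover is diffeomorphic to the double of $Y$, whose handle diagram consists
of $K$ and a $0$-framed meridian. Slides over the meridian change crossings of
$K$ and preserve the parity of its framing, so they turn the diagram into a Hopf
link with one framing odd and the other zero. The double is therefore
$\CP\#\CPb$. It follows that $X$ is non-orientable, with $\pi_1=\Z_2$, Euler
characteristic $2$ and non-spin universal cover. Being smooth, $X$ is
homeomorphic to the first or the last manifold in~\eqref{list}. It remains to
exclude the first.

The involution $\tau$ turns each $C_i$ through a half turn and preserves its
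normal orientation. Hence $D_i$ closes up to a co-oriented projective plane
$R_i\subset X$. Let $c_i\in H^2(X;\Z)$ be its dual, and let $a\in H_2(X;\Z)$ be
the class of a Seifert surface for $K$, pushed into $B^4$ and capped by the core
of the handle. The linking numbers of $K$ with the $C_i$, and the fact that $R_2$
meets $R_3$ transversely at the origin and nowhere else, give
$$
\langle c_2,a\rangle=2,\qquad \langle c_3,a\rangle=3,\qquad
c_2c_3\equiv1\pmod 2 .
$$
Suppose that $X$ is homeomorphic to $M$, and write $c_i=k_ix+e_ir$. As $r$ is
torsion, $k_i\langle x,a\rangle=i$ for $i=2,3$. Thus $\langle x,a\rangle=\pm1$,
$k_2=\pm2$ and $k_3=\pm3$. Now $1\equiv c_2c_3\equiv e_2e_3\pmod2$, so $e_3$ is
odd and $c_3=\pm(3x+r)$. With one of its two co-orientations, $R_3$ contradicts
Lemma~\ref{plane}. Therefore $X$ is homeomorphic to $\sCP\#\sRP$.
\end{proof}

\section{Proof of Lemma~\ref{plane}}\label{proof}

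The obstruction is the codimension two Arf invariant that appears in \cite{hkt}
and~\cite{rs}, applied here to a class that is not primitive. We need the
following standard facts, for which see \cite[\S\S 1--3]{kt}. A stable vector
bundle has a $\Pin$ structure exactly when $w_2=w_1^2$, and then $H^1(-;\Z_2)$
acts simply transitively on these structures. Brown's invariant is a homomorphism
$\beta\colon\Omega_2^{\Pin}\to\Z_8$. It takes the values $\pm1$ on the two
structures on $\RPP$, and the value $4$ on the torus with its translation
invariant framing. Finally, since $\mathrm{TOP}/\mathrm{O}$ is
$2$-connected~\cite{ks}, $\Pin$ structures depend only on the underlying stable
topological bundle.

Let $E\subset\CP$ be a non-singular cubic curve and let $P\subset\RP$ be a linear
projective plane, both missing the balls used to form $M$. The normal bundle of
$P$ is the sum of two copies of a line bundle, so it is orientable, and $P$ is
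dual to $r$. Thus $E\sqcup P$ is dual to $3x+r$. It is the transverse zero set of
a section of the complex line bundle $\xi$ with Chern class $3x+r$. Over the
punctured $\CP$, we take $\xi$ to be $\mathcal O(3)$ and the section to be the
cubic polynomial. Since $w_2(M)=x$ and $w_1(M)^2=r$ modulo $2$, the stable bundle
$\eta=TM-\xi$ satisfies
$$
w_2(\eta)=x+(3x+r)=r=w_1(\eta)^2 .
$$
Fix a $\Pin$ structure on $\eta$. The transverse zero set of any section of $\xi$
has the restriction of $\eta$ as its stable tangent bundle, and so inherits a
$\Pin$ structure.

We claim that $\beta(E)=4$. The punctured $\CP$ is simply connected, so $\eta$
has only one $\Pin$ structure there. It must be the spin structure determined by
a holomorphic trivialization of
$\det_{\C}\eta=\mathcal O(3)\otimes\mathcal O(-3)$. Under the adjunction
isomorphism $TE\cong\det_{\C}\eta|_E$, this trivialization becomes a nowhere zero
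holomorphic vector field on the elliptic curve $E$. Such a field is translation
invariant, which proves the claim.

Now suppose that a co-oriented projective plane $R$ is dual to $3x+r$. Then $R$
is also the transverse zero set of a section of $\xi$, in the topological sense.
Join the two sections by a section over $M\times[0,1]$ that is independent of the
second coordinate near the ends. The topological transversality theorem
\cite[Essay III, \S 1]{ks} applies when neither the source nor the preimage has
dimension $4$; here the dimensions are $5$ and $3$. It lets us make the section
transverse to zero without changing it near the ends. The zero set is then a
compact $3$-manifold, necessarily smoothable, whose stable topological tangent
bundle is pulled back from $\eta$. It is therefore a $\Pin$ bordism from
$E\sqcup P$ to $R$, and
$$
\pm1=\beta(R)=\beta(E)+\beta(P)=4\pm1\quad\text{in }\Z_8 .
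$$
This contradiction proves the lemma. \qed

\end{document}
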